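# The Oracle Property of Bayesian Penalized Splines in Generalized Additive Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian penalized splines are mainly used in additive models, where each estimated effect is plotted with a credible band and read on its own. We give a frequentist justification of this practice. We allow correlated covariates, non-Gaussian responses, the usual partially improper prior and a fixed hyperprior on each smoothing variance. The benchmark for a component is its oracle posterior, obtained when all other components are known. Our main theorem couples the posterior with independent draws from the oracle posteriors so that the smoothing variances coincide with probability tending to one and the functions differ uniformly by order $n^{-1/2}$. Hence each component concentrates adaptively at the minimax rate for its own smoothness, up to the order of the penalty, even if other components are rougher. For a smooth component we also determine the coverage of unmodified credible sets. With a second order penalty, 95% intervals have limiting coverage 97.6% at every interior point, and simultaneous bands cover with probability tending to one.

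## 1 Introduction

In applications, Bayesian penalized splines rarely appear alone. A typical predictor is a sum of several splines, each with its own smoothing variance, and the response is often binary or a count (Lang and Brezger, 2004; Brezger and Lang, 2006). The conclusions of the analysis are drawn from the marginal posteriors of the individual components.

Bach and Klein (2021) obtained the first posterior concentration rates for Bayesian penalized splines. They treat one function and a Gaussian response, and they use a proper version of the prior whose hyperprior depends on the sample size and the true smoothness. They name additive and non-Gaussian models as directions for further work, the latter being the hardest.

A rate for the whole predictor would still say little about a single component. Such a rate is set by the roughest component, and the standard arguments cannot exclude that its error leaks into the others through correlated covariates. Nor does a rate tell us whether credible intervals cover. Both questions are complicated by the smoothing variances, which are learned jointly and are dependent under the posterior.

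We show that not knowing the other components costs only an error of parametric order. The posterior is an exponential tilt of the product of the oracle posteriors. Although the exponent couples objects of growing dimension, it stays bounded and is nearly a function of finitely many linear functionals. These functionals are asymptotically independent of everything else, including the smoothing variances.

### 1.1 Related literature

Oracle properties are well known for frequentist estimators in additive models (Mammen et al., 1999; Horowitz and Mammen, 2004; Horowitz et al., 2006; Gregory et al., 2021). Closest to our setting, van de Geer and Muro (2015) prove componentwise rates for penalized least squares with tuning parameters chosen from the known smoothness. Kauermann et al. (2009) and Yoshida and Naito (2014) study non-Gaussian penalized splines with deterministic smoothing parameters. Bayesian results for additive models bound the error by a sum of the component rates (Yang and Tokdar, 2015; Jeong and Ročková, 2023). We know of no earlier oracle theorem for the posterior of a nonparametric component.

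For a single function, adaptation through the scale of a Gaussian prior is studied by Szabó et al. (2013), Sniekers and van der Vaart (2015) and Rousseau and Szabó (2017). Our preliminary localization step belongs to this line of work. Lim et al. (2025) obtain adaptation for a modified spline prior with a random number of knots.

The coverage of Bayesian spline intervals goes back to Wahba (1983) and Nychka (1988). Marra and Wood (2012) extend their approximate argument, which concerns coverage averaged over the covariate, to additive components. For one function and a Gaussian response there are rigorous results. Sniekers and van der Vaart (2015) and Serra and Krivobokova (2017) treat inflated credible sets, and Yang et al. (2017) find conservative pointwise limits of the kind below for a deterministic prior scale.

### 1.2 Main contributions of this paper

- Theorem 4.1 establishes the oracle property for the joint posterior of all functions and smoothing variances.
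- Corollary 4.2 gives each component its own minimax rate, adaptively and without a logarithmic factor.
- Theorem 4.3 gives the limiting coverage of credible intervals and bands, with no inflation factor and no manual undersmoothing.
- The results apply to the improper prior used in practice. They include the inverse gamma and scaled beta prime hyperpriors, which the conditions of Bach and Klein (2021) exclude.

### 1.3 Outline

Section 2 introduces the model and Section 3 the oracle posterior. Section 4 states the results, and Section 5 discusses their limits. The Supplement contains the proofs.

## 2 Bayesian penalized splines in generalized additive models

We observe iid pairs $(X_i,Y_i)$, $i=1,\dots,n$. The covariate $X_i$ has density $\rho$ on $[0,1]^p$, with $p$ fixed. Given $X_i=x$, the response has log-density $\ell(\cdot,\eta^*(x))$, where
$$\eta^*(x)=f_0^*+f_1^*(x_1)+\dots+f_p^*(x_p),\qquad \int_0^1f_j^*=0\quad(j\ge1).$$
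The intercept $f_0^*$ is treated as component number zero.

### 2.1 Preliminaries

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Lebesgue $L^2$ norm and inner product, and $\mathcal P_{q-1}$ for the polynomials of degree below $q$. The space $C^s$ is the Hölder space on $[0,1]$; for integer $s$ it consists of the functions with $s$ continuous derivatives.

Let $\mathcal H$ be the space of additive functions $g=g_0+\dots+g_p$ with $g_0$ constant and $g_j\in L^2[0,1]$ of integral zero. Then $\|g\|^2=\sum_j\|g_j\|^2$.

Let $\mathcal S$ be the $d$-dimensional space of splines of order $m$ with equidistant knots, and $\mathcal S_0$ its subspace of splines with integral zero. Fix a penalty order $q<m$. A Demmler–Reinsch (DR) basis $Z_1=1,Z_2,\dots,Z_d$ of $\mathcal S$ satisfies
$$\langle Z_k,Z_l\rangle=\delta_{kl},\qquad \langle D^qZ_k,D^qZ_l\rangle=\gamma_k\delta_{kl},\qquad 0=\gamma_1=\dots=\gamma_q<\gamma_{q+1}\le\dots\le\gamma_d .$$
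We denote the orthogonal projection onto $\mathrm{span}(Z_1,\dots,Z_u)$ by $P_u$.

### 2.2 The additive O-splines prior

The intercept has a flat prior. Independently for $j=1,\dots,p$, the component $f_j\in\mathcal S_0$ has the O-splines prior (Wand and Ormerod, 2008)
$$p(f_j\mid\tau_j^2)\propto(\tau_j^2)^{-(d-q)/2}\exp\{-\|D^qf_j\|^2/(2\tau_j^2)\},\qquad \tau_j^2\sim\pi_j .$$
Write $f_j=\sum_{k\ge2}\theta_{jk}Z_k$. The intercept and the $\theta_{jk}$ with $k\le q$ carry Lebesgue measure; we call them the *flat coordinates*. Given $\tau=(\tau_1^2,\dots,\tau_p^2)$, the other coordinates are independent $N(0,\tau_j^2/\gamma_k)$. The resulting improper prior on $(f,\tau)$ is denoted by $Q$.

## 3 The oracle posterior

Put $h_j=f_j-f_j^*$, $h=\sum_jh_j$ and
$$\Lambda(g)=\sum_{i=1}^n\{\ell(Y_i,\eta^*(X_i)+g(X_i))-\ell(Y_i,\eta^*(X_i))\}.$$
For $J\subset\{0,\dots,p\}$, let $\Pi_J$ be the posterior of the components in $J$ and their smoothing variances when all other components are fixed at their true values. The actual posterior is $\Pi=\Pi_{\{0,\dots,p\}}$.

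**Definition 3.1 (Oracle posterior).** The oracle posterior of component $j$ is $\Pi_{\{j\}}$. The joint oracle posterior is $\Pi^\circ=\Pi_{\{0\}}\otimes\dots\otimes\Pi_{\{p\}}$.

Thus $\Pi_{\{j\}}$ is a univariate penalized spline posterior with a known offset. Since the prior is a product, Bayes' rule gives
$$\frac{d\Pi}{d\Pi^\circ}=\frac{e^{-V}}{\mathcal Z},\qquad V=\sum_{j=0}^p\Lambda(h_j)-\Lambda(h),\tag{1}$$
where $\mathcal Z$ is a normalizing constant. Given the data, we measure the discrepancy by
$$\Delta_n(M)=\inf\ \Pr\Big(\tau\ne\tau^\circ\ \text{ or }\ \max_j\|f_j-f_j^\circ\|_\infty>M/\sqrt n\Big).$$
The infimum is over all couplings of $(f,\tau)\sim\Pi$ and $(f^\circ,\tau^\circ)\sim\Pi^\circ$.

## 4 Posterior concentration and coverage for the components

### 4.1 Assumptions

- **A1)** The map $\eta\mapsto\ell(y,\eta)$ is concave and three times continuously differentiable on $\mathbb R$. We have $E_\eta\dot\ell=0$ and $E_\eta\dot\ell^2=-E_\eta\ddot\ell=I(\eta)$, with $I$ positive and $C^\infty$. For every compact interval $T$, the envelope $F_T(y)=\max_{1\le r\le3}\sup_{\eta\in T}|\partial_\eta^r\ell(y,\eta)|$ satisfies $\sup_{\eta\in T}E_\eta F_T^4<\infty$.
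- **A2)** The density $\rho$ is positive on $[0,1]^p$ and is the restriction of a $C^\infty$ function.
- **A3)** We have $m>q\ge2$, and $f_j^*\in C^{\beta_j}$ with $\sqrt{q/2}<\beta_j\le q$ for $j\ge1$. Put $\beta=\min_j\beta_j$.
- **A4)** The dimension satisfies $d\asymp n^\delta$ with $1/(2\beta+1)<\delta\le1/3$.
- **A5)** Each $\pi_j$ is a probability density not depending on $n$. It satisfies $\pi_j(s)\ge\exp\{-C(s^{-1}+s^a)\}$ for all $s>0$, for some $C,a>0$ with $a(2q-2\beta_j-1)\le1$.
- **A6)** For each $j\ge1$, either $f_j^*\notin\mathcal P_{q-1}$, or $\int_0^s\pi_j\le e^{-c/s}$ for some $c>0$ and all small $s$.

Assumption A1) covers Gaussian, Poisson, logit and probit regression. It also covers gamma and negative binomial regression with log link and known dispersion. For the default $q=2$, Assumption A3) reads $1<\beta_j\le2$, and smoother components are included with $\beta_j=q$. The choice $\delta=1/3$ satisfies A4) for all admissible $\beta_j$.

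We show below that all the posteriors $\Pi_J$ are proper with probability tending to one. Statements about them refer to this event.

### 4.2 Main theorem and sketch of the proof

**Theorem 4.1 (Oracle property).** *Under A1)–A6):*

*a) For every $M_n\to\infty$, we have $\Delta_n(M_n)\to0$ in probability.*

*b) The posteriors are mutually contiguous. That is, for any possibly data-dependent sets $A_n$, we have $\Pi(A_n)\to0$ in probability if and only if $\Pi^\circ(A_n)\to0$ in probability.*

In particular, the posterior of $(\tau_1^2,\dots,\tau_p^2)$ merges in total variation with the product of its oracle counterparts.

**Sketch of the proof.** Let $K\asymp n^{1/(2\beta+1)}$. Both posteriors concentrate on a set where $n\|h\|^2\lesssim K$ and $\tau_j^2\gtrsim1/K$. On this set $V$ is close to a bilinear form in the $\sqrt n\,h_j$, for which the Cauchy–Schwarz inequality gives only $V=O(K)$.

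To do better, we expand the kernel of this form in an absolutely convergent series of products of smooth functions. Shifting the prior in smooth directions shows that every smooth linear functional of $\sqrt n\,h_j$ is bounded in probability. So $V$ is bounded and is nearly a function of finitely many such functionals.

Under $\Pi^\circ$ these functionals are asymptotically independent of the remaining coordinates and of $\tau$. The tilt (1) therefore changes only finitely many coordinates, each by order $n^{-1/2}$. Details are in Sections B and C.

**Corollary 4.2 (Componentwise adaptation).** *Under A1)–A6) there is $M>0$ such that, for $j=1,\dots,p$,*
$$\Pi\big(\|f_j-f_j^*\|>Mn^{-\beta_j/(2\beta_j+1)}\big)\to0\quad\text{in probability}.$$

This is the minimax rate for $C^{\beta_j}$ when the other components are known (Stone, 1982).

### 4.3 Coverage of credible intervals and bands

Fix $j\ge1$ and $\alpha\in(0,1)$, and put $c_\alpha=\Phi^{-1}(1-\alpha/2)$. Let $C_n(x)$ be the interval between the $\alpha/2$ and $1-\alpha/2$ posterior quantiles of $f_j(x)$. Write $\hat s(x)$ for half its length and $\hat f_j(x)$ for the posterior median.

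In the spirit of Krivobokova et al. (2010), the simultaneous band is $\hat f_j\pm R_\alpha\hat s$. Here $R_\alpha$ is the $1-\alpha$ posterior quantile of $\sup_x|f_j(x)-\hat f_j(x)|/\hat s(x)$.

**Theorem 4.3 (Coverage).** *Assume A1)–A6). For the given $j$, suppose also that $f_j^*\in C^{q+1}$ and that, for some $b\ge0$,*
$$\log\pi_j(s)=-b/s+O(\log(1/s))\qquad(s\downarrow0).\tag{2}$$

*a) For every $x\in(0,1)$, the interval $C_n(x)$ has length of order $n^{-q/(2q+1)}$ in probability, and*
$$P\big(f_j^*(x)\in C_n(x)\big)\to2\Phi\Big(c_\alpha\sqrt{\tfrac{2q}{2q-1}}\Big)-1>1-\alpha .$$

*b) The band contains $f_j^*$ on all of $[0,1]$ with probability tending to one. Its maximal width is $O_P(n^{-q/(2q+1)}\sqrt{\log n})$.*

For $q=2$ and $\alpha=0.05$ the limit in a) is $0.976$. It does not depend on the response family, the design, the hyperprior or the other components.

### 4.4 General remarks

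- For $q=2$ we may take $a=1$ in A5). Hence A5) holds for the inverse gamma, gamma and scaled beta prime families, and for Weibull hyperpriors with shape at most one. This includes a half-Cauchy prior on $\tau_j$ and the hyperprior of Klein and Kneib (2016). The inverse gamma and scaled beta prime families satisfy A5) for every $q$.
- All these families satisfy (2). The inverse gamma also satisfies A6) whatever $f_j^*$ is.
- The order $n^{-1/2}$ in Theorem 4.1 cannot be lowered unless the Fisher information makes all components orthogonal (Remark C.4).
- Theorem 4.3 concerns a fixed truth, and we do not claim uniform coverage (cf. Szabó et al., 2015). It rests on the fact that the marginal likelihood undersmooths smooth functions, which Wahba (1985) observed for smoothing splines.

### 4.5 Unknown residual variance

**Proposition 4.4.** *Assume A2)–A6) and a Gaussian response whose unknown variance has an independent, fixed inverse gamma prior. Then the total variation distance between the posterior of $(f,\tau)$ and the known-variance posterior $\Pi$ tends to zero in probability. Consequently Theorem 4.1, Corollary 4.2 and Theorem 4.3 remain valid.*

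## 5 Discussion

Under our assumptions, a component of a Bayesian generalized additive model behaves as in a univariate analysis with the other effects known. This holds for its smoothing variance, its rate and its credible sets.

The results have limits. We need a smooth random design, $\beta>\sqrt{q/2}$ and at most order $n^{1/3}$ knots. So the results do not contain the univariate theorem of Bach and Klein (2021), which allows fixed designs, $q=1$ and more knots. We do not claim that our thresholds are sharp, and the proofs are for O-splines.

Assumption A6) excludes polynomial effects under hyperpriors with substantial mass near zero. Distributional regression also remains open. When one covariate enters several predictors, the kernel of the interaction in (1) is concentrated on the diagonal, and our finite-rank approximation is not available.

---

# Supplement

Assumptions A1)–A6) hold throughout. Positive constants $c,C$ do not depend on $n$, and "w.h.p." means with probability tending to one. Put $\beta_0=q$ and
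$$K_j=\lceil n^{1/(2\beta_j+1)}\rceil,\qquad K=\max_jK_j,\qquad t=\lceil n^{\beta/(q(2\beta+1))}\rceil .$$
Then $t\le K_j$ for all $j$, and $K=o(d)$. Since $\beta>1$, we also have $K\le n^{1/3-c}$ for large $n$.

## A Auxiliary results

Deleting knots gives, for each $1\le u\le d$, a subspace of $\mathcal S$ with quasi-uniform knots of mesh $\asymp1/u$. We use the following standard facts for these spaces (Schumaker, 2007).

- Their elements satisfy the inverse inequalities $\|D^qg\|\le Cu^q\|g\|$ and $\|g\|_\infty\le C\sqrt u\|g\|$.
- For $f\in C^s$ with $s\le q$, the local quasi-interpolant $g$ satisfies $\|f-g\|_\infty\le Cu^{-s}\|f\|_{C^s}$ and $\|D^qg\|_\infty\le Cu^{q-s}\|f\|_{C^s}$.
- For $f\in C^{q+1}$ it satisfies $\|D^r(f-g)\|_\infty\le Cu^{r-q-1}\|f\|_{C^{q+1}}$ for $r\le q$.

We also use the scaled Sobolev inequality. For $u\ge1$, $r<q$ and an interval $T\subset[0,1]$ of length $1/u$,
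$$\sup_T|D^rg|\le Cu^{r+1/2}\big(\|g\|_{L^2(T)}+u^{-q}\|D^qg\|_{L^2(T)}\big).\tag{3}$$
Summing over intervals gives $\|D^rg\|\le Cu^r(\|g\|+u^{-q}\|D^qg\|)$.

**Lemma A.1.** *We have $\gamma_k\asymp k^{2q}$ for $q<k\le d$. If $\|f\|_{C^s}\le1$, $1\le s\le q$ and $q\le u\le d$, then*
$$\|f-P_uf\|\le Cu^{-s},\qquad\|f-P_uf\|_\infty\le Cu^{1/2-s},\qquad\|D^qP_uf\|\le Cu^{q-s}.$$

*Proof.* A function orthogonal to the piecewise polynomials of degree below $q$ on $\lfloor(k-1)/q\rfloor$ equal intervals satisfies $\|g\|\le Ck^{-q}\|D^qg\|$. The inverse inequality gives the opposite bound on a subspace of dimension at least $k$. The min–max principle yields the first claim.

Let $g$ be the quasi-interpolant of $f$ at mesh $\asymp1/u$. Then
$$\|f-P_uf\|\le\|f-g\|+Cu^{-q}\|D^qg\|,\qquad \|D^qP_uf\|\le\|D^qg\|+Cu^q\|f-g\|.$$
For the uniform bound, apply (3) to $P_uf-g$. ∎

Let $r_j=f_j^*-P_df_j^*$. Define $\mathcal V_0=\mathbb R$ and $\mathcal V_j=\mathcal S_0\oplus\mathbb Rr_j$, omitting $r_j$ if it is zero. Give $\mathcal V_j$ the Hilbert norm $|g+ar_j|^2=\|g\|^2+a^2d^{-2\beta_j}$, and let $\mathcal V=\bigoplus_j\mathcal V_j$. For $g\in\mathcal V$ and $h_j=f_j-f_j^*$,
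$$\|g\|\le C|g|,\qquad\|g\|_\infty\le C\sqrt d\,|g|,\qquad|h_j|^2\le\|h_j\|^2+o(K_j/n).\tag{4}$$

Put $\omega=I(\eta^*)\rho$ and $\langle g,g'\rangle_\omega=\int gg'\omega$. Let $\omega_j$ and $\omega_{jl}$ be the one- and two-dimensional marginals of $\omega$. Write $\mathbb P_n$ for the empirical measure and $\ddot\ell^*=\ddot\ell(Y,\eta^*(X))$. Let $F$ be the envelope from A1) for an interval containing the range of $\eta^*$ enlarged by one. Finally, let
$$\xi_i=\dot\ell(Y_i,\eta^*(X_i)),\qquad S(g)=\sum_i\xi_ig(X_i),\qquad \zeta_{jk}=n^{-1/2}\sum_i\xi_iZ_k(X_{ij}).$$
The intercept is indexed by $(j,k)=(0,1)$, with $\zeta_{01}=n^{-1/2}\sum_i\xi_i$.

**Lemma A.2.** *Uniformly over $g,g'\in\mathcal V$ and $j\ne l$:*

*i) $|S(g)|\le O_P(\sqrt{nd})\,|g|$;*

*ii) $|\mathbb P_n(\ddot\ell^*gg')+\langle g,g'\rangle_\omega|\le O_P(\sqrt{d\log n/n})\,|g||g'|$;*

*iii) $\mathbb P_n(Fg^2)\le O_P(1)|g|^2$ and $\mathbb P_n(Fg_j^2g_l^2)\le O_P(1)|g_j|^2|g_l|^2$.*

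*Moreover, iv) w.h.p. $\sum_j\sum_{k\le u}\zeta_{jk}^2\le Cu$ for all $u\ge\log n$.*

*Proof.* Part i) is a second moment bound.

For ii) and iii) we use Theorem I of Tropp (2016). For independent centred symmetric $D\times D$ random matrices $A_i$,
$$\Big(E\big\|\textstyle\sum_i A_i\big\|^2\Big)^{1/2}\le C\Big(\log(2D)\,\big\|\sum_i EA_i^2\big\|\Big)^{1/2}+C\log(2D)\big(E\max_i\|A_i\|^2\big)^{1/2}.$$
Apply this to the centred versions of $U_i\phi(X_i)\phi(X_i)^\top$, where $U\in\{\ddot\ell^*,F\}$ and $\phi$ is an orthonormal basis of $\mathcal V$ or of $\mathcal V_j\otimes\mathcal V_l$.

Since $\rho$ is bounded, $\|E\phi\phi^\top\|\le C$ in both cases. By (4), $\phi^\top\phi\le H$ with $H=Cd$ or $H=Cd^2$, respectively. Also $E\max_iU_i^2\le C\sqrt n$. The empirical mean therefore deviates from its expectation by
$$O_P\big(\sqrt{H\log n/n}+Hn^{-3/4}\log n\big).$$
As $d\le Cn^{1/3}$, this proves ii) and iii).

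The sum in iv) is the squared length of a normalized sum of iid centred vectors $U_i$. These have dimension at most $Cu$, covariance bounded by $C$, and $E\|U_i\|_2^4\le Cdu$. So the sum has mean at most $Cu$ and variance at most $Cu+Cdu/n$. Apply Chebyshev's inequality along dyadic $u$. ∎

By Taylor's formula, uniformly over $g\in\mathcal V$ with $\|g\|_\infty\le1$,
$$\Big|\Lambda(g)-S(g)+\frac n2\|g\|_\omega^2\Big|\le O_P(1)\big(\sqrt{d\log n/n}+\sqrt d\,|g|\big)\,n|g|^2.\tag{5}$$

## B Localization

Let $K_J=\max_{j\in J}K_j$. Define $B_J(M)$ by the conditions $n\|h_j\|^2\le MK_J$ for $j\in J$ and, for $j\in J\setminus\{0\}$,
$$\frac1{MK_J}\le\tau_j^2\le\frac{MK_J^{2q}}n,\qquad\|D^qP_tf_j\|^2\le MK_J\tau_j^2 .$$

**Proposition B.1.** *There is $M$ such that, for every nonempty $J$, the posterior $\Pi_J$ is proper w.h.p. and $\Pi_J(B_J(M))\to1$ in probability.*

*Proof.* In this proof $K$ stands for $K_J$, and $h$ and $Q$ involve only the components in $J$. Let $r=n^{-1/4}$.

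*Step 1: bounds on the likelihood.* By (4) and (5), w.h.p.,
$$-Cn\|h\|^2-K\le\Lambda(h)-S(h)\le-c_0n\|h\|^2+K\qquad\text{whenever }\|h\|\le r.\tag{6}$$
If $\|h\|>r$, put $h'=rh/\|h\|$. Since $\sqrt{nd}=o(nr)$, Lemma A.2 i) and (5) give $\Lambda(h')\le-cnr^2$. Concavity and $\Lambda(0)=0$ then give $\Lambda(h)\le-cnr\|h\|$. This bound is integrable in the flat coordinates, so w.h.p. the posterior is proper and
$$\int_{\|h\|>r}e^\Lambda\,dQ\le Ce^{-c\sqrt n}.\tag{7}$$

*Step 2: the denominator.* Let $g_0=f_0^*$, $g_j=P_{K_j}f_j^*$ and $s_j=K_j^{2q}/n$. Lemma A.1 gives $n\|g_j-f_j^*\|^2\le CK_j$ and $\|D^qg_j\|^2\le CK_js_j$. As $s_j\asymp K_j^{2q-2\beta_j-1}$, Assumption A5) gives the interval $[s_j,2s_j]$ mass at least $e^{-CK_j}$.

For $\tau_j^2$ in this interval, $\theta_{jk}$ has variance $\asymp(K_j/k)^{2q}/n$. The probability that $n\theta_{jk}^2\le1$ for all $q<k\le K_j$ is at least $\prod_{k\le K_j}c(k/K_j)^q\ge e^{-CK_j}$. By Markov's inequality, $n\sum_{k>K_j}\theta_{jk}^2\le CK_j$ with probability at least $1/2$.

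By the Cameron–Martin formula and symmetry, recentring this event at $g_j$ costs at most a factor $\exp\{-\|D^qg_j\|^2/(2s_j)\}\ge e^{-CK_j}$. Confining the flat coordinates to within $n^{-1/2}$ of those of $g$ costs a power of $n$.

We obtain a deterministic set $A\subset\{n\|h\|^2\le CK\}$ with $e^{-CK}\le Q(A)<\infty$. The $Q$-average of $S(h)$ over $A$ is $O_P(\sqrt K)$. By (6) and Jensen's inequality there is $C_1$ such that, w.h.p.,
$$\int e^\Lambda\,dQ\ge e^{-C_1K}.\tag{8}$$
Since $Ee^\Lambda\le1$, Fubini's theorem gives the remaining mass principle (Ghosal and van der Vaart, 2017, Chapter 8):

$(*)$ Deterministic sets of $Q$-measure at most $e^{-(C_1+1)K}$ have posterior mass $o_P(1)$.

By (7) and (8) we may restrict attention to $\|h\|\le r$. There the flat coordinates range over a set of volume at most one.

*Step 3: concentration given $\tau$.* Let $\kappa=\kappa(\tau)$ be the smallest integer at least $K$ with $n\tau_j^2\le\kappa^{2q}$ for all $j$, or $d$ if that is smaller. Let $v_{jk}$ be the coordinates of $f-g$, so that $v_{jk}=\theta_{jk}$ for $k>K$. We have $S(g-f^*)=O_P(\sqrt K)$ and $n\|h\|^2\ge n\|f-g\|^2/2-CK$. So (6) gives, w.h.p.,
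$$\Lambda(h)\le-\frac{c_0}2n\|h\|^2+CK+\sum_{j,k}\Big(\sqrt n\,\zeta_{jk}v_{jk}-\frac{c_0}4nv_{jk}^2\Big).$$

Integrate the exponential of the last sum against $Q(\cdot\mid\tau)$. A coordinate with $k\le\kappa$, flat or not, contributes at most $\exp(\zeta_{jk}^2/c_0)$. A coordinate with $k>\kappa$ contributes at most $\exp\{C\zeta_{jk}^2(\kappa/k)^{2q}\}$. By Lemma A.2 iv) and dyadic summation, w.h.p. the product is at most $e^{C\kappa}$ for all $\tau$ simultaneously.

Hence, for large $M_1$, the integral of $e^\Lambda$ over $\{M_1\kappa<n\|h\|^2\le nr^2\}$ is at most $e^{-(C_1+1)K}$. The posterior thus concentrates on $\{n\|h\|^2\le M_1\kappa\}$.

*Step 4: large smoothing variances.* Suppose $\kappa>K$. Then some $j$ has $n\tau_j^2>(\kappa-1)^{2q}$. For a small constant $a_0>0$, consider the first $N=\lceil a_0\kappa\rceil$ non-flat coordinates of $f_j$. Each has prior density at most $Ca_0^q\sqrt n$. The event $n\|h\|^2\le M_1\kappa$ confines them to a ball of volume at most $\{CM_1/(na_0)\}^{N/2}$.

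Given $\tau$, the prior mass of this event is therefore at most $(C\sqrt{M_1}\,a_0^{q-1/2})^N\le e^{-a_0\kappa}$ for small $a_0$. By $(*)$, the posterior concentrates on $\kappa\le M_2K$ for some $M_2$. Since $M_2K<d$, this gives the upper bounds on $\|h_j\|$ and $\tau_j^2$.

*Step 5: the remaining conditions.* If $f_j^*\notin\mathcal P_{q-1}$, then $\|h_j\|\le r$ forces $\sum_{k>q}\theta_{jk}^2\ge c$. This has conditional prior probability at most $Ce^{-c/\tau_j^2}$, because $\sum_{k>q}1/\gamma_k\le C$. Under either alternative of A6), therefore,
$$Q\big(\tau_j^2<1/(MK),\ \|h\|\le r\big)\le Ce^{-cMK}.$$
Finally, $\|D^qP_tf_j\|^2/\tau_j^2$ is $\chi^2_{t-q}$ under the prior. It exceeds $MK$ with probability at most $2^{K/2}e^{-MK/4}$. Apply $(*)$ with $M$ large. ∎

## C Proof of Theorem 4.1 and Corollary 4.2

Write $B(M)=B_{\{0,\dots,p\}}(M)$ and $\epsilon=\sqrt{K/n}$. The set $B(M)$ contains $\prod_jB_{\{j\}}(M)$. So, for $M$ as in Proposition B.1, both $\Pi$ and $\Pi^\circ$ concentrate on $B(M)$. The three lemmas below hold for every fixed $M$. On $B(M)$ we have $|h_j|\le C\epsilon$ and $\|h_j\|_\infty=o(1)$.

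**Lemma C.1.** *Uniformly on $B(M)$, we have $V=n\sum_{j<l}\langle h_j,h_l\rangle_\omega+o_P(1)$.*

*Proof.* With $H_l=\sum_{j<l}h_j$, telescoping gives
$$V=-n\sum_{l=1}^p\mathbb P_n\Big[H_lh_l\int_0^1\!\!\int_0^1\ddot\ell(Y,\eta^*+sH_l+s'h_l)\,ds\,ds'\Big].$$
Replacing the double integral by $\ddot\ell^*$ causes errors of the form $n\mathbb P_n(F|h_jh_lh_k|)$ with $j\ne l$. By Lemma A.2 iii), each is at most
$$n\,\{\mathbb P_n(Fh_j^2h_l^2)\}^{1/2}\{\mathbb P_n(Fh_k^2)\}^{1/2}=O_P(n\epsilon^3)=O_P(\sqrt{K^3/n})=o_P(1).$$
By Lemma A.2 ii), passing to $\langle\cdot,\cdot\rangle_\omega$ costs $O_P(K\sqrt{d\log n/n})=o_P(1)$. ∎

Put $\langle g,g'\rangle_\circ=\sum_j\langle g_j,g_j'\rangle_\omega$. We treat both posteriors together. The pair $(\Pi',\langle\cdot,\cdot\rangle_\bullet)$ stands for either $(\Pi,\langle\cdot,\cdot\rangle_\omega)$ or $(\Pi^\circ,\langle\cdot,\cdot\rangle_\circ)$, and $L$ is the Lebesgue log-density of $\Pi'$. Both inner products are equivalent to the $L^2$ inner product on $\mathcal H$. Let
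$$\mathcal G_R=\{g\in\mathcal H:\max_j\|g_j\|_{C^\beta}\le R\},\qquad \tilde g=\textstyle\sum_jP_tg_j .$$

The next two lemmas adapt the shift argument of Castillo and Rousseau (2015). That posteriors can have the parametric rate in weak norms is the theme of Castillo and Nickl (2013).

**Lemma C.2.** *For fixed $R$, uniformly over $(f,\tau)\in B(M)$ and $g\in\mathcal G_R$,*
$$L(f+\tilde g/\sqrt n,\tau)-L(f,\tau)=S(\tilde g)/\sqrt n-\sqrt n\langle h,g\rangle_\bullet-\tfrac12\|g\|_\bullet^2+o_P(1).$$
*Moreover, $\sup_{g\in\mathcal G_R}|S(\tilde g)|/\sqrt n=O_P(1)$.*

*Proof.* We consider $\Pi$; for $\Pi^\circ$, apply the same computation to each factor. Put $u=\tilde g/\sqrt n$. Then $\|u\|_\infty\le C/\sqrt n$ by Lemma A.1. Taylor's formula and Lemma A.2 give
$$\Lambda(h+u)-\Lambda(h)=S(u)-n\langle h+u/2,u\rangle_\omega+O_P\big(\sqrt{Kd\log n/n}+K/\sqrt n\big).$$
The remainder is $o_P(1)$. Replacing $\tilde g$ by $g$ in the inner product costs $O(\sqrt K\,t^{-\beta})$.

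Because $u_j$ lies in the range of $P_t$, the log-prior of component $j$ changes by at most
$$\tau_j^{-2}\big(\|D^qP_tf_j\|\,\|D^qu_j\|+\|D^qu_j\|^2\big)\le CK\,t^{q-\beta}/\sqrt n .$$
Here we used the definition of $B(M)$ and Lemma A.1. Since $t^q\asymp K^\beta\asymp\sqrt{n/K}$, both errors are of order $K^{1/2-\beta^2/q}$. This tends to zero by A3).

For the last claim, Lemma A.1 and $\beta>1$ show that the DR coefficients of $g$ satisfy $\sum_{j,k}k^2g_{jk}^2\le C$. Use the Cauchy–Schwarz inequality and $E\sum_{j,k}k^{-2}\zeta_{jk}^2\le C$. ∎

**Lemma C.3.** *Let $\|a\|_{C^\beta}\le1$ and $0\le j\le p$. The functional $h\mapsto\langle h_j,a\rangle$ on $\mathcal H$ has a $\bullet$-representer in $\mathcal G_C$. Moreover,*
$$\sup_{j,a}\int_{B(M)}n\langle h_j,a\rangle^2\,d\Pi'=O_P(1).$$

*Proof.* The Riesz representer $g$ satisfies $\|g\|\le C$. Testing against the $l$th component, $l\ge1$, gives for $\langle\cdot,\cdot\rangle_\omega$
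$$\omega_lg_l+g_0\omega_l+\sum_{k\ne0,l}\int\omega_{lk}(\cdot,y)g_k(y)\,dy=\delta_{jl}a+c_l .$$
Integrating this equation shows that the constant $c_l$ is bounded. For $\langle\cdot,\cdot\rangle_\circ$ only the first term on the left appears. The functions $\omega_l$, $1/\omega_l$ and $\omega_{lk}(\cdot,y)$ are bounded in $C^\beta$, uniformly in $y$. Hence $g\in\mathcal G_C$.

By translation invariance of Lebesgue measure,
$$\int_{B(M)}\exp\{L(f\pm\tilde g/\sqrt n,\tau)-L(f,\tau)\}\,d\Pi'\le1 .$$
Lemma C.2 turns this into $\int_{B(M)}\exp\{\mp\sqrt n\langle h_j,a\rangle\}\,d\Pi'=O_P(1)$, uniformly in $a$. The second moment bound follows. ∎

**Proof of Theorem 4.1.** Take $M$ from Proposition B.1.

*Step 1: finite-rank approximation.* We have $\omega(x)=\Psi(f_1^*(x_1),\dots,f_p^*(x_p),x)$, where $\Psi(y,x)=I(f_0^*+\sum_jy_j)\rho(x)$ is smooth. Multiply $\Psi$ by a smooth cut-off and expand it in a Fourier series on a large cube. The coefficients decay faster than any power. After substitution, each term is a product of univariate functions whose $C^\beta$ norms grow polynomially in the frequency. Thus
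$$\omega(x)=\sum_{\nu\ge1}c_\nu\prod_{j=1}^pa_{\nu j}(x_j),\qquad\sum_\nu|c_\nu|<\infty,\qquad\|a_{\nu j}\|_{C^\beta}\le1,$$
with real factors that do not depend on $n$.

Put $a_{\nu0}=1$ and $T_{\nu j}=\sqrt n\langle h_j,a_{\nu j}\rangle$. Lemma C.1 gives, on $B(M)$,
$$V=\sum_\nu\sum_{j<l}c_{\nu jl}T_{\nu j}T_{\nu l}+o_P(1),\qquad|c_{\nu jl}|\le|c_\nu| .$$
Let $V_N$ be the sum over $\nu\le N$. By Lemma C.3, for both posteriors and all $N\ge0$,
$$\int_{B(M)}|V-V_N|\,d\Pi'\le O_P(1)\sum_{\nu>N}|c_\nu|+o_P(1),\tag{9}$$
where the $O_P$ and $o_P$ terms do not depend on $N$.

Taking $N=0$ shows that $V$ is bounded in probability under both posteriors. By (1),
$$\mathcal Z\ge e^{-R}\,\Pi^\circ(V\le R),\qquad \mathcal Z^{-1}\ge e^{-R}\,\Pi(V\ge-R).$$
So $\log\mathcal Z=O_P(1)$, and $\log(d\Pi/d\Pi^\circ)$ is bounded in probability under both posteriors. This proves b).

*Step 2: asymptotic independence under $\Pi^\circ$.* Fix $N$. Let $e_1,\dots,e_r$ be a $\circ$-orthonormal basis of the span of the $\circ$-representers of the functionals $\langle h_j,a_{\nu j}\rangle$ with $\nu\le N$. By Lemma C.3 the components of the $e_i$ lie in $C^\beta$. The matrix $(\langle\tilde e_i,e_k\rangle_\circ)$ tends to the identity. So for large $n$ there is a unique decomposition
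$$f=f^\perp+n^{-1/2}\sum_{i=1}^rv_i\tilde e_i,\qquad\langle f^\perp-f^*,e_k\rangle_\circ=0\quad(k\le r).$$
The map $f\mapsto(v,f^\perp)$ is an affine bijection, and $V_N$ is a function of $v$ alone. By Lemma C.3, $v$ is bounded in probability under both posteriors.

Fix $R$ and consider the product set
$$E=\{\|v\|_2\le R\}\times\{(f^\perp,\tau)\in B(2M)\}.$$
For large $n$ it contains $B(M)\cap\{\|v\|_2\le R\}$. Indeed, the shift is $o(\epsilon)$ in $L^2$, its $q$th derivative is $o(1)$ in $L^2$, and $MK\tau_j^2\ge1$ on $B(M)$.

Apply Lemma C.2 at $(f^\perp,\tau)$ with $g=\sum_iv_ie_i$. Uniformly on $E$,
$$L(f,\tau)=L(f^\perp,\tau)+\sum_iv_iS(\tilde e_i)/\sqrt n-\tfrac12\|v\|_2^2+o_P(1).\tag{10}$$
So $\Pi^\circ(\cdot\mid E)$ is within $o_P(1)$ of a product measure in the total variation norm $\|\cdot\|_1$. A probability measure within $\varepsilon$ of a product measure is within $3\varepsilon$ of the product of its own marginals. Letting $R\to\infty$ gives
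$$\|\Pi^\circ-\Pi_v^\circ\otimes\Pi_\perp^\circ\|_1=o_P(1),\tag{11}$$
where the subscripts denote the laws of $v$ and of $(f^\perp,\tau)$.

*Step 3: the coupling.* Let $\varepsilon>0$. By Step 1, choose $R$ and $C_\varepsilon$ such that $\Pi(V<-R)\le\varepsilon$ and $\mathcal Z^{-1}e^R\le C_\varepsilon$ with probability at least $1-\varepsilon$ for large $n$. Define
$$\phi(v)=\mathcal Z^{-1}\min(e^{-V_N},e^R).$$
The function $x\mapsto\min(e^{-x},e^R)$ is bounded by $e^R$ and has Lipschitz constant $e^R$. Hence, on this event,
$$\|\Pi-\phi\,\Pi^\circ\|_1\le\varepsilon+C_\varepsilon\int\min(1,|V-V_N|)\,d\Pi^\circ .$$
By (9), we can now fix $N$ so that the right side is at most $2\varepsilon$, outside a further event of probability $\varepsilon$.

Since $\phi\le C_\varepsilon$, (11) shows that $\phi\,\Pi^\circ$ is within $\varepsilon$ of $(\phi\,\Pi_v^\circ)\otimes\Pi_\perp^\circ$, outside an event of vanishing probability. Integrating out $v$ gives $\|\Pi_\perp-\bar\phi\,\Pi_\perp^\circ\|_1\le3\varepsilon$, where $\bar\phi=\int\phi\,d\Pi^\circ$ satisfies $|\bar\phi-1|\le2\varepsilon$. Therefore
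$$\|\Pi_\perp-\Pi_\perp^\circ\|_1\le5\varepsilon$$
with probability at least $1-3\varepsilon$ for large $n$.

Couple the two laws of $(f^\perp,\tau)$ maximally, and then draw $v$ and $v^\circ$ from their conditional laws. When the first coupling succeeds, $\tau=\tau^\circ$ and
$$\max_j\|f_j-f_j^\circ\|_\infty\le C_N\|v-v^\circ\|_2/\sqrt n .$$
As $v$ and $v^\circ$ are bounded in probability and $\varepsilon$ is arbitrary, a) follows. ∎

**Proof of Corollary 4.2.** Apply Proposition B.1 with $J=\{j\}$ and then Theorem 4.1 b). ∎

**Remark C.4.** By (10), finitely many functionals $\sqrt n\langle h_j,a\rangle$ with $a\in C^\beta$ are asymptotically normal under $\Pi^\circ$. Their covariance is the Gram matrix of their $\circ$-representers. The same argument applies under $\Pi$ with $\langle\cdot,\cdot\rangle_\omega$. If $\Delta_n(M_n)\to0$ for some $M_n\to0$, these Gram matrices must always agree. This forces $\langle\cdot,\cdot\rangle_\omega=\langle\cdot,\cdot\rangle_\circ$ on $\mathcal H$.

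## D Proof of Theorem 4.3

We may take $\beta_j=q$, and we drop the index $j$ from $f$, $h$ and $\tau$. In this section $K=K_j\asymp n^{1/(2q+1)}$ and $\epsilon=\sqrt{K/n}\asymp K^{-q}$. Put $\lambda=1/(n\tau^2)$. By Proposition B.1, the oracle posterior concentrates on
$$\lambda\in\mathcal I=[K^{-2q}/M,\ MK^{-2q}]$$
for large $M$. All bounds below are uniform on $\mathcal I$.

Let $\varphi_2,\dots,\varphi_d$ be an $\omega$-orthonormal basis of $\mathcal S_0$ that diagonalizes the penalty. We again call the eigenvalues $\gamma_k$. By the min–max principle they vanish for $k\le q$ and are of order $k^{2q}$ otherwise. Let $\bar f=\sum_k\theta_k^*\varphi_k$ be the $\omega$-projection of $f^*$ onto $\mathcal S_0$. Define
$$w_k=\frac1{1+\lambda\gamma_k},\qquad\|g\|_\lambda^2=\|g\|_\omega^2+\lambda\|D^qg\|^2,$$
$$\mu_\lambda=\sum_k(w_k-1)\theta_k^*\varphi_k,\qquad\Gamma_x=\sum_kw_k\varphi_k(x)\varphi_k .$$
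Thus $\Gamma_x$ is the reproducing kernel of $(\mathcal S_0,\|\cdot\|_\lambda)$, and $\mu_\lambda$ is the shrinkage bias.

*Step 1: bias and variance.* Comparison with the centred quasi-interpolant gives
$$\|\bar f-f^*\|_\infty\le Cd^{-q-1/2}=o(n^{-1/2}),\qquad \|D^q(\bar f-f^*)\|\le C/d .$$
For $g\in\mathcal S_0$ we have $\langle\mu_\lambda,g\rangle_\lambda=-\lambda\langle D^q\bar f,D^qg\rangle$. Replace $\bar f$ by $f^*$ and integrate by parts once:
$$|\langle\mu_\lambda,g\rangle_\lambda|\le C\lambda\big\{|D^{q-1}g(0)|+|D^{q-1}g(1)|+\|D^{q-1}g\|+d^{-1}\|D^qg\|\big\}.\tag{12}$$
By (3), $\|D^rg\|_\infty\le CK^{r+1/2}\|g\|_\lambda$ for $r<q$. Hence
$$\|\mu_\lambda\|_\lambda\le CK^{-q-1/2}\asymp n^{-1/2},\qquad\|\mu_\lambda\|_\infty\le C\epsilon .\tag{13}$$

The same inequality gives $\Gamma_x(x)=\sup_gg(x)^2/\|g\|_\lambda^2\le CK$ and $\sum_kw_k\varphi_k'(x)^2\le CK^3$. Testing with a centred B-spline of mesh $\asymp1/K$ gives $\Gamma_x(x)\ge cK$. So $\sigma^2(x):=\Gamma_x(x)/n\asymp\epsilon^2$ uniformly on $[0,1]$.

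*Step 2: reduction to a sequence model.* We use Theorem 1 of Bonis (2020). For iid centred vectors $U_i\in\mathbb R^D$ with identity covariance, the quadratic Wasserstein distance between the law of $n^{-1/2}\sum_iU_i$ and $N(0,I)$ is at most
$$14\,D^{1/4}\big\|E[U_1U_1^\top\|U_1\|_2^2]\big\|_{HS}^{1/2}\big/\sqrt n .$$
For $U_i=\xi_i(\varphi_k(X_{ij}))_k$ the matrix in this bound is dominated by $Cd$ times the identity, so the bound is $Cd/\sqrt n$. On an enlarged probability space there is therefore $z\sim N(0,I)$ with $\|n^{-1/2}\sum_iU_i-z\|_2=O_P(d/\sqrt n)$.

Put $y_k=\theta_k^*+z_k/\sqrt n$ and write $f=\sum_k\theta_k\varphi_k$. We have $K\le Cn^{1/5}$ and $d\le Cn^{1/3}$, so $K^3d/n$ and $Kd^2/n$ are $O(n^{-1/15})$. Thus (5) gives, uniformly on $\|h\|\le\epsilon\log n$,
$$\Lambda(h)=\text{const}-\frac n2\sum_k(\theta_k-y_k)^2+o_P(1).$$

Let $\tilde\Pi$ be the posterior for this Gaussian likelihood and the same prior, conditioned on $\lambda\in\mathcal I$. Given $\lambda$, a draw from $\tilde\Pi$ has the form $f=\bar f+\mu_\lambda+W_\lambda+G_\lambda$, where
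$$W_\lambda=n^{-1/2}\sum_kw_kz_k\varphi_k,\qquad G_\lambda=n^{-1/2}\sum_k\sqrt{w_k}\,z_k'\varphi_k .$$
Here $z'$ is an independent standard normal vector. By (13) and monotonicity of $w_k$ in $\lambda$, the conditional mean of $\|h\|^2$ is $O_P(\epsilon^2)$ uniformly on $\mathcal I$. So both $\tilde\Pi$ and $\Pi_{\{j\}}$ concentrate on $\{\|h\|\le\epsilon\log n,\ \lambda\in\mathcal I\}$. Consequently $\|\tilde\Pi-\Pi_{\{j\}}\|_1=o_P(1)$.

*Step 3: the smoothing variance.* Let $s=\log\lambda$. Up to an additive constant, minus twice the log-density of $s$ under $\tilde\Pi$ is
$$\sum_{k>q}\{-\log(1-w_k)+ny_k^2(1-w_k)\}+2bn\lambda+O(\log n),$$
where we used (2). The signal contributes
$$n\sum_k\theta_k^{*2}(1-w_k)=n\lambda\|D^q\bar f\|^2-n\|\mu_\lambda\|_\lambda^2=n\lambda\|D^qf^*\|^2+O(1).$$
The random part that depends on $s$ is
$$2\sqrt n\sum_k(1-w_k)\theta_k^*z_k-\sum_{k>q}w_k(z_k^2-1).$$
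Since $\partial_sw_k=-w_k(1-w_k)$, this process and its derivative have second moments $O(K)$. Its supremum over $\mathcal I$ is therefore $O_P(\sqrt K)$.

Put $A=\|D^qf^*\|^2+2b$, which is positive by A6). Up to a constant and a uniform error $O_P(\sqrt K)$, the criterion equals
$$H(s)=\sum_{k>q}\{-\log(1-w_k)-w_k\}+nA\lambda .$$
We have $H'=nA\lambda-\sum_{k>q}w_k^2$, and $H''\asymp K$ on $\mathcal I$. The unique zero $s_n=\log\lambda_n$ of $H'$ satisfies $\lambda_n\asymp K^{-2q}$. Choose $M$ so large that $[\lambda_n/2,2\lambda_n]\subset\mathcal I$. Comparing with the interval $|s-s_n|\le K^{-1/2}$ gives
$$\tilde\Pi(|s-s_n|>K^{-1/5})\le C\sqrt K\exp\{-cK^{3/5}+O_P(\sqrt K)\}=o_P(1).$$

*Step 4: Gaussian approximation in the uniform norm.* The supremum of a piecewise polynomial of degree below $m$ is at most a constant times its maximum over $m$ equispaced points in each piece. So a centred Gaussian piecewise polynomial on our knots, with standard deviation at most $\varsigma$ everywhere, satisfies
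$$E\|\cdot\|_\infty\le C\varsigma\sqrt{\log n}.\tag{14}$$

The processes $\partial_sW_\lambda$ and $\partial_sG_\lambda$ have standard deviation at most $C\epsilon$. Also $\|\partial_s\mu_\lambda\|_\lambda\le\|\mu_\lambda\|_\lambda$. Integrating over $|s-s_n|\le K^{-1/5}$ shows that $\mu_\lambda+W_\lambda+G_\lambda$ varies on this range by $O_P(K^{-1/5}\epsilon\sqrt{\log n})=o_P(\epsilon)$ in the uniform norm.

From now on $\lambda=\lambda_n$, and we omit this subscript. By Steps 2 and 3 and Theorem 4.1, a draw $f$ from the *actual* posterior can be coupled with $G$ so that
$$\|f-(f^*+\mu+W+G)\|_\infty=o_P(\epsilon).\tag{15}$$
Given the data and $z$, the variable $G(x)$ is $N(0,\sigma^2(x))$. So for fixed $\gamma\in(0,1)$, uniformly in $x$, the posterior $\gamma$-quantile of $f(x)$ is
$$f^*(x)+\mu(x)+W(x)+\Phi^{-1}(\gamma)\sigma(x)+o_P(\epsilon).\tag{16}$$
The variable $W(x)$ is centred normal with
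$$\mathrm{Var}\,W(x)/\sigma^2(x)=\|\Gamma_x\|_\omega^2/\|\Gamma_x\|_\lambda^2 .$$

*Step 5: proof of a).* Fix $x\in(0,1)$ and put $u=\lambda_n^{1/(2q)}\asymp1/K$. The function $\Gamma_x/\Gamma_x(x)$ minimizes $\|g\|_\lambda^2$ over $g\in\mathcal S_0$ with $g(x)=1$. In the variable $\psi(y)=g(x+uy)$,
$$\|g\|_\lambda^2/u=\int\{\omega_j(x+uy)\psi^2+(D^q\psi)^2\}\,dy .$$
Let $\psi_n$ be the rescaled minimizer. Let $\psi_*$ be the unique minimizer of $\int_{\mathbb R}\{\omega_j(x)\psi^2+(D^q\psi)^2\}$ over $\psi\in H^q(\mathbb R)$ with $\psi(0)=1$. Denote its two energy terms by $E_1$ and $E_2$.

Any $\psi\in C_c^\infty$ with $\psi(0)=1$ is a limit in energy of admissible functions. Indeed, the error of the local quasi-interpolant vanishes because $du\to\infty$, and subtracting its mean, which is $O(u)$, costs rescaled energy $O(u)$. So the energy of $\psi_n$ has upper limit at most $E_1+E_2$.

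Conversely, every subsequence of $\psi_n$ has a further subsequence converging weakly in $H^q_{\rm loc}$ and locally uniformly. By lower semicontinuity on compact intervals, the limit is $\psi_*$. Moreover, the two energy terms converge separately to $E_1$ and $E_2$, and no energy escapes to infinity.

The function $\psi_*(c\,\cdot)$ has energy $E_1/c+c^{2q-1}E_2$, which is minimal at $c=1$. Hence $E_1=(2q-1)E_2$, and
$$\mathrm{Var}\,W(x)/\sigma^2(x)\to(2q-1)/(2q).$$

Since no energy escapes, the intervals $[0,u]$ and $[1-u,1]$ contribute $o(K)$ to $\|\Gamma_x\|_\lambda^2$. By (3), $D^{q-1}\Gamma_x$ is $o(K^q)$ at $0$ and at $1$. The other two terms in the braces of (12) are $O(K^{q-1/2})$ for $g=\Gamma_x$. Thus $\mu(x)=\langle\mu,\Gamma_x\rangle_\lambda=o(\epsilon)$. Part a) now follows from (16).

*Step 6: proof of b).* We first show that there is $c_*<1$ with $\mathrm{Var}\,W(x)\le c_*\sigma^2(x)$ for all $x\in[0,1]$. For a small constant $a_0$, inequality (3) with parameter $a_0K$ gives
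$$cK\le\Gamma_x(x)\le C\sqrt{a_0K}\big(\|\Gamma_x\|_\omega+a_0^{-q}\sqrt\lambda\,\|D^q\Gamma_x\|\big).$$
As $\|\Gamma_x\|_\omega\le C\sqrt K$, the first term can be absorbed on the left. So $\lambda\|D^q\Gamma_x\|^2\ge c\|\Gamma_x\|_\lambda^2$, which proves the claim.

Take an equispaced grid of $\lceil K\log n\rceil$ points. By (14) and Step 1, $\|W'\|_\infty=O_P(K\epsilon\sqrt{\log n})$, and $\sigma$ has Lipschitz constant $CK\epsilon$. So $W/\sigma$ varies by $o_P(1)$ between neighbouring grid points. A union bound over the grid, together with (13) and (16), gives
$$\sup_x|\hat f(x)-f^*(x)|/\sigma(x)\le\sqrt{2c_*\log K}\,(1+o_P(1)).\tag{17}$$

The correlation of $G(x)$ and $G(y)$ is $\Gamma_x(y)/\{n\sigma(x)\sigma(y)\}$. Its square has integral at most $C/K$ over $y$. For $\varepsilon>0$, the set of $y$ where the correlation exceeds $\varepsilon$ therefore has measure at most $C/(\varepsilon^2K)$. Greedy selection yields at least $c\varepsilon^2K$ points with pairwise correlations at most $\varepsilon$. Slepian's inequality, applied against an equicorrelated vector, gives
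$$\sup_x|G(x)|/\sigma(x)\ge\sqrt{2(1-2\varepsilon)\log K}\quad\text{w.h.p.}$$

By (16), $\hat s/(c_\alpha\sigma)\to1$ uniformly in probability. With (15), it follows that $c_\alpha R_\alpha\ge\sqrt{2(1-3\varepsilon)\log K}$ w.h.p. Choose $\varepsilon$ with $1-3\varepsilon>c_*$. Then (17) shows that the band covers $f^*$ w.h.p. Finally, (14) and (15) give $R_\alpha=O_P(\sqrt{\log n})$, which bounds the width. ∎

## E Proof of Proposition 4.4

Let $\sigma_*^2$ be the true variance and $IG(a_\sigma,b_\sigma)$ the prior. Let $\mathrm{RSS}^*$ be the residual sum of squares at $\eta^*$. After integrating out the variance, the likelihood is proportional to $(1-\Lambda/A_1)^{-A_2}$, where
$$A_1=\frac{2b_\sigma+\mathrm{RSS}^*}{2\sigma_*^2}=\frac n2+O_P(\sqrt n),\qquad A_2=a_\sigma+\frac n2 .$$
Here $\Lambda$ is exactly quadratic. So Lemma A.2 gives $\Lambda(h)\le O_P(d)-cn\|h\|^2$ for all $f$, w.h.p. In particular $\Lambda\le n^{2/5}$ everywhere, w.h.p.

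On $\{\Lambda\ge-n^{2/5}\}$ we have $-A_2\log(1-\Lambda/A_1)=\Lambda+O_P(n^{-1/10})$ uniformly.

On the complement, $-\Lambda\ge\max(n^{2/5},cn\|h\|^2)$. There both $e^\Lambda$ and $(1-\Lambda/A_1)^{-A_2}$ are at most $e^{-cn^{2/5}}(1+c\|h\|^2)^{-n/4}$. The $Q$-integral of this bound is $O(e^{-cn^{2/5}})$, which is negligible compared with (8). Hence the two posteriors merge in total variation. ∎
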